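\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\T}{\mathcal{L}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{The Weakly Perturbed Fermi-Ulam Accelerator Model:
Proof of the Scaling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scaling exponents $\alpha=\beta=1/2$ and $z=-1$ are proved for the
area-preserving form of the simplified Fermi-Ulam model, when the
sinusoidal wall motion has a typical, arbitrarily small subharmonic
correction. The dynamics is deterministic and no random phase hypothesis
is made. The scaling functions of the average velocity and the roughness
are found exactly in the growth regime. For the purely sinusoidal wall,
$\alpha=1/2$ is proved under noise weaker than any power of the amplitude.
\end{abstract}

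\maketitle

Fermi \cite{fermi} proposed that cosmic rays owe their energy to repeated
encounters with moving magnetic fields. Ulam \cite{ulam} reduced the idea
to a ball between a fixed wall and an oscillating one, now called the
Fermi-Ulam model (FUM). If the oscillation is smooth and of small
amplitude $\e$, a slow particle wanders in a chaotic sea, and an invariant
spanning curve prevents it from becoming fast \cite{LL}. Leonel,
McClintock and da Silva \cite{LMS} studied the average velocity and its
standard deviation along an orbit, the {\it roughness}, in the simplified
FUM. They found numerically that both grow with the collision number $n$
as $(n\e^2)^\beta$ and level off at order $\e^\alpha$ when $n\sim\e^z$,
with $\alpha=0.512(3)$, $\beta=0.496(6)$ and $z=-1.01(2)$. These values
were later explained by locating the spanning curve through the standard
map \cite{LOS} and solving a diffusion equation beneath it
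\cite{palmero,leonel26}. Such calculations assume that the collision
phases are random. That assumption fails for quasi-accelerator modes
\cite{LLM}, and if it held at all speeds there would be no saturation.

The rigorous results known to us concern other situations. A Brownian
limit holds at high energy for certain walls whose velocity jumps
\cite{DD}, but these have no spanning curve there. For the standard map
with large parameter $K$, a central limit theorem holds for
$n\ll K^{1/4}$ \cite{BDZ}. Positive Lyapunov exponents were obtained for
that map with very weak noise \cite{BXY}, and recently without noise
\cite{openai,slij}, but they do not determine the transport. In the FUM the
local parameter at speed $V\sim\e\sqrt n$ is $K=4\e/V^2\sim1/n\e$. Hence
$n\ll K^{1/4}$ corresponds only to $n\ll\e^{-1/5}$, and an approach to the
crossover requires control for arbitrarily high powers of $K$.

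In this Letter, we obtain this control for a smooth wall motion which is
arbitrarily close to the sinusoidal one. We prove the values of all three
exponents and identify the scaling functions in the growth regime. We also
prove the saturation law for the sinusoidal wall with extremely weak
noise. The argument combines the amplification of weak noise \cite{BXY},
densities carried by stretched curves \cite{dolg,BDZ}, and the energy
methods used for walks in divergence-free environments \cite{KV,KT}. Its
main new ingredient is a Poincar\'e inequality whose constant depends on
the noise only through its logarithm.

We begin with the model and the precise statements. If $t_n$ is the time
of a collision and $|V_n|$ the incoming speed, the map is
\begin{equation}
V_{n+1}=V_n-2\e f(t_n),\qquad t_{n+1}=t_n+\frac{2}{|V_{n+1}|}.
\label{map}
\end{equation}
For $f=\sin t$ the speeds obey the map of Ref.\ \cite{LMS}, except that
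the phase is shifted by $\pi$ whenever the modulus in that map takes
effect, which needs $|V|<2\e$. Without the shift the map is two-to-one on
part of this layer. With it, area is preserved exactly, as in the family
of Ref.\ \cite{LOS}.

In the {\it deterministic model} the wall has subharmonics of rapidly
decreasing size,
\begin{equation}
f(t)=\sin t+\eta\sum_{q\ge2}q^{-\ln q}\sum_{l\in\mathbb Z}
\xi_{q,\,l\bmod q}\,b(t-2\pi l).
\label{wall}
\end{equation}
Here $b$ is smooth, is supported in $(-2\pi,4\pi)$, has zero integral, and
equals $1+t$ on $[0,2\pi]$. The $q$th term has period $2\pi q$. The
coefficients are drawn independently and uniformly from $[-1,1]$ and then
held fixed. The number $\eta>0$ is arbitrary, provided that $f-\sin t$ and
its first two derivatives never exceed $1/10$. We write $v=1/2+O(\eta)$
for the time average of $f^2$. For any fixed $M$, only $\e^{-o(1)}$
coefficients enter (\ref{wall}) with weight above $\e^M$, whereas we shall
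follow $1/\e$ collisions and more.

In the {\it noisy model}, $f(t_n)$ is replaced by $\sin t_n+\sigma\xi_n$,
with independent $\xi_n$ uniform on $[-1,1]$. We assume that
$\sigma=O(\e^\infty)$, meaning smaller than every power of $\e$, and that
$\ln(1/\sigma)=\e^{-o(1)}$. An example is $\sigma=\exp(-\ln^2\e)$.

The ensemble has $V_0$ uniform on $[U,U+2\e]$, with $U\ge0$, and $t_0$
uniform on $[0,L]$, where $L$ exceeds every power of $1/\e$. For a periodic
wall this amounts to a uniform initial phase. Along one orbit we define
\begin{equation}
\overline V_n=\frac1n\sum_{j<n}|V_j|,\qquad
\omega_n^2=\frac1n\sum_{j<n}V_j^2-\overline V_n^{\,2},
\end{equation}
and we denote ensemble averages by $\langle\cdot\rangle$.

Fix $0<\delta<1/2$ and $M\ge2$, and let $\e\to0$. Our theorem has two
parts. For the deterministic model, both hold with probability tending to
one over the choice of wall.

(i) In the deterministic model, let
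$\e^{-\delta}\le n\le\e^{-1+\delta}$ and let $y=U/(2\e\sqrt{vn})$ remain
bounded. Then
\begin{equation}
\begin{split}
\langle\overline V_n\rangle&=2\e\sqrt{vn}\,[F_1(y)+o(1)],\\
\langle\omega_n\rangle&=2\e\sqrt{vn}\,[F_2(y)+o(1)].
\end{split}
\label{growth}
\end{equation}
If $B_s$ is standard Brownian motion and $X_s=|y+B_s|$, the functions $F_1$
and $F_2$ are the expectations of
\begin{equation}
\int_0^1\!X_s\,ds,\qquad
\Big[\int_0^1\!X_s^2\,ds-\Big(\int_0^1\!X_s\,ds\Big)^2\Big]^{1/2}.
\label{F}
\end{equation}
The rescaled single-orbit quantities have asymptotically the joint law of
these two variables.

(ii) In either model, let $\e^{-1}\le n\le\e^{-M}$ and
$U\le\e^{1/2+\delta}$. Then
\begin{equation}
\e^{1/2+\delta}\le\overline V_n,\ \omega_n\le\e^{1/2-\delta}
\label{sat}
\end{equation}
for all but a vanishing fraction of the ensemble. The same bounds hold for
$\langle\overline V_n\rangle$ and $\langle\omega_n\rangle$.

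Since $\delta$ is arbitrary, (i) gives $\beta=1/2$, (ii) gives
$\alpha=1/2$, and together they give $z=-1$. The dependence on $y$ also
establishes the second time scale $U^2/\e^2$ proposed in Ref.\ \cite{LMS}.
For $y=0$ we have $F_1=\frac23\sqrt{2/\pi}$, and the second variable in
(\ref{F}) has mean square $\frac12-\frac38=\frac18$ \cite{takacs}. Thus
$\langle\overline V_n\rangle\approx0.752\,\e\sqrt n$ for small $\eta$.

To prove the theorem, we first reduce both models to one Markov chain.
Below, $c$ and $C$ are positive constants independent of $\e$. Put
$I=V/2\e$, $i_0=U/2\e$, $d=\delta/8$ and
\begin{equation}
I_*=\e^{-1/2+2d},\qquad\kappa=\e^{d/3},\qquad\zeta=\e^{M+20}.
\end{equation}
We truncate the flight time $\tau(I)=1/(\e|I|)$ to the range
$[20,1/(\e\zeta)]$. Area is still preserved, so only a fraction
$O(\e^{20})$ of the ensemble reaches $|I|\le\zeta$ in $\e^{-M}$ collisions.
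The ceiling on the speed proved below shows that the other cut-off is
never reached. The truncation is therefore harmless.

The chain $x_j=(t_j,I_j)$ is
\begin{equation}
I_{j+1}=I_j-k_j(t_j),\qquad t_{j+1}=t_j+\tau(I_{j+1}).
\label{chain}
\end{equation}
The $k_j$ are independent, identically distributed functions, within
$C\sigma$ of a fixed $f_0$ in the $C^2$ norm. On each {\it cell}
$[2\pi l,2\pi(l+1)]$ they have the form
$\tilde k(t)+\sigma\xi\tilde b(t)$, where $1\le\tilde b\le8$ and $\xi$ is
uniform on $[-1,1]$ and independent of $\tilde k$. We call $\xi$ the noise
variable of a collision in that cell. The noisy model is of this form, with
$f_0=\sin t$.

For the deterministic model take $q_*=\lceil\e^{-2M-30}\rceil$ and
$\sigma=\eta q_*^{-\ln q_*}$, and let $f_0$ be $f$ without the term
$q=q_*$. The first $\e^{-M}$ collisions take a time at most
$\e^{-2M-21}\ll q_*$, and they are at least three cells apart. Each
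therefore reads coefficients $\xi_{q_*,l}$ that no other reads. Given
$f_0$, the orbit thus has the law (\ref{chain}). Moreover, two orbits read
disjoint sets of these coefficients, except for a fraction $O(\e^9)$ of
pairs of initial times. The ensemble average of any quantity bounded by
$1/\e$ then has conditional variance $O(\e^7)$, so it suffices to study
the chain.

In both models $f_0$ has a bounded primitive, and $|f_0'|<a$ on a fraction
at most $Ca$ of each cell. Since (\ref{wall}) converges uniformly, the mean
of $f_0^2$ over any interval longer than $1/\kappa$ is $v+o(1)$. We may
compute $v$ from $f_0$, with error $O(\sigma)$. We put
$m=\lceil\ln(1/\sigma)\rceil$ and write $\Lambda$ for any factor of the
form $Cm^C$. Thus $\Lambda=\e^{-o(1)}$.

We next show, by classical finite-order averaging, that no orbit passes the
ceiling
\begin{equation}
I_{\max}=2\e^{-1/2-d}
\label{ceiling}
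\end{equation}
in $\e^{-M}$ collisions. Fix an integer $N\ge M/2d$ and put
$P=\e^{-\vartheta}$, with $\vartheta>0$ small. The exponents $C$ below do
not depend on $\vartheta$. Up to $O(\e^\infty)$, every $k_j$ equals the
trigonometric polynomial $\hat f$ formed from the harmonics $e^{ilt/q}$ of
the terms of $f_0$ with $q\le P$ and $0<|l|\le P^2$. There are at most
$P^C$ nonzero sums $\Omega$ of $N$ or fewer such frequencies, and
$P^{-C}\le|\Omega|\le P^C$. After discarding nearly resonant flight times,
we find in $[\frac12\e^{-1/2+d},\e^{-1/2+d}]$ an interval of length
$P^{-C}$ on which $|e^{i\Omega\tau}-1|\ge P^{-C}$ for all $\Omega$.

Let $\Phi_0(I)$ be a smooth step rising strictly from $0$ to $1$ across the
corresponding window of positive $I$. For $1\le j\le N$ we solve
\begin{equation}
\Phi_j(t+\tau(I),I)-\Phi_j(t,I)
=\sum_{s=1}^j\frac{\hat f^s}{s!}\,\partial_I^s\Phi_{j-s}
\end{equation}
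harmonic by harmonic. This requires the $t$-average $A_j(I)$ of the right
side to vanish. Suppose that it does so at lower orders, solve for the
oscillating part at order $j$, and put $\Phi^\mu=\sum_{i\le j}\mu^i\Phi_i$.
Then
\[
\Phi^\mu(t,I+\mu\hat f)-\Phi^\mu(t+\tau,I)=\mu^jA_j+O(\mu^{j+1}).
\]
Apply a smooth function $\Psi$ to each term on the left, average the
difference over $t$, and integrate over $I$. The result is
$\mu[\Psi(1)-\Psi(0)]$ times the mean of $\hat f$, which is zero. Hence
$\int\Psi'(\Phi_0)A_j\,dI=0$ for every $\Psi$. As $A_j$ is supported in
the window, $A_j=0$.

Each derivative in $I$ costs at most $P^C\e^{2d}$, so
$|\partial_I^s\Phi_j|\le P^C\e^{2d(j+s)}$. By Taylor's formula,
$\Phi=\sum_{j\le N}\Phi_j$ changes by at most $P^C\e^{2d(N+1)}$ in one
collision. For small $\vartheta$ its total change in $\e^{-M}$ collisions
is at most $\e^d$. Since $\Phi=0$ below the window and $\Phi=1$ above it,
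the window is not crossed. Negative $I$ is treated likewise. This proves
the ceiling and the upper bounds in (\ref{sat}).

Well below the ceiling the map stretches curves strongly. Define
\[
K(I)=\frac{1}{\e(10+|I|)^2}.
\]
For $\zeta<|I|\le2I_*$ we have $\kappa^{-10}\le K\le\min(\tau,|\tau'|)$,
and we consider only orbit segments with $|I|\le2I_*$. Let $a$ be either
$\kappa$ or $m^{-2}$. The segment from collision $0$ to collision $j$ is
called {\it $a$-regular} if $|I_i|\ge2\zeta$ for $1\le i\le j$ and
$|f_0'(t_i)|\ge a$ for $0<i<j$.

Take such a segment, keep $t_0$ and the kick functions fixed, and vary
$I_1$. We claim the following {\it stretching property}. An interval of
$I_1$ of length at most $a^j$, containing the original value, is mapped
monotonically by $t_j$ onto the interval of half-length $a^3K(I_j)$ about
the original $t_j$. On it, $dt_j/dI_1$ is constant up to a factor $1+O(a)$,
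and $|dI_j/dt_j|\le C/K(I_j)$.

Indeed, put $p_i=dI_i/dt_i$ and $s_i=p_i-k_i'(t_i)$. Then
$p_1=1/\tau'(I_1)$ and
\begin{equation}
\frac{dt_{i+1}}{dt_i}=1+\tau'(I_{i+1})s_i,\quad
p_{i+1}=\frac1{\tau'(I_{i+1})+1/s_i}.
\label{slope}
\end{equation}
Suppose that, during the variation, $|f_0'(t_i)|\ge a/2$ and each flight
time stays within a factor two of its original value. Induction gives
$|p_i|\le C/K(I_i)$, $|s_i|\ge a/3$ and
$|dt_{i+1}/dt_i|\ge caK(I_{i+1})\ge a^{-8}$. Thus, for $i<j$, $t_i$ moves
by at most $\Delta_i=Ca^{2+8(j-1-i)}$. The relative changes of
$\tau(I_i)=t_i-t_{i-1}$ and of $|\tau'|=\e\tau^2$ are $O(\Delta_i)$ for
$i<j$, and $O(a^3)$ for $i=j$. The suppositions therefore persist over the
whole interval. By (\ref{slope}), the change in $s_i$ is at most
$C\Delta_i$ plus $Ca^{18}$ times the change in $s_{i-1}$, and so is
$O(\Delta_i)$. Hence $\ln|dt_j/dI_1|$ varies by at most
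$Ca^3+C\sum\Delta_i/a\le Ca$, which proves the claim.

It follows that, if $I_1$ is uniform on an interval of length $1/10$,
\begin{equation}
\Pr(\text{$m$ flights are not $a$-regular})\le Cma.
\label{regular}
\end{equation}
To see this, cover the values which are regular up to collision $j$ by
intervals that $t_j$ maps onto whole cells. Two such monotone branches
coincide or have disjoint interiors, and all lie within $a$ of the initial
interval. On each, a fraction $O(a)$ has $|f_0'(t_j)|<a$. On the rest
$|s_j|\ge a/3$, so a fraction $O(\zeta/a)$ has $|I_{j+1}|<2\zeta$. Summing
over $j$ gives (\ref{regular}). The reversed map has the same form, so both
results also hold backward in time.

We can now derive the Poincar\'e inequality. Integrals, the scalar product
$(\cdot,\cdot)$ and the norm $\|\cdot\|$ refer to the invariant measure
$dt\,dI/L$. Let $\E$ denote integration over two-sided stationary paths,
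with $x_0$ distributed according to this measure. Put
\[
D(h)=\E[h(x_1)-h(x_0)]^2,
\]
so that $\E[h(x_j)-h(x_i)]^2\le(j-i)^2D(h)$.

Divide the region $|I|\le I_*$ into rows of height $1/10$, and each row into
boxes $Q$ of length $w=m^{-7}K$, with $K$ evaluated at the centre of the
row. We write $5Q$ and $7Q$ for concentric enlargements. Let $\G_j$ be the
event that the segment from $j-m$ to $j$ is $\kappa$-regular and that
$|\xi|\le1-\kappa$ at collision $j-m$. By (\ref{regular}), $\G_0$ holds for
a fraction $1-O(m\kappa)$ of the paths with $x_0$ in any given box.

Group the cells into blocks of $\lceil1/\kappa\rceil$. Given a past in
$\G_0$, vary the noise variable at collision $-m$, with $x_{-m}$ and the
other noise fixed, so that $t_0$ sweeps out its block. The stretching
property allows this, because $\kappa^m/\sigma<\kappa$. We call the
resulting family of pasts an {\it unstable curve} $\gamma$. It projects
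onto a graph $I_0=\gamma(t_0)$ of slope $O(\kappa^{10})$. Its density in
$t_0$ is constant up to $1+O(\kappa)$, and $h(x_{-m})$ has a constant value
$h_\gamma$ on it. Distinct curves are disjoint as sets of pasts.

For a box $Q$, consider similarly the futures with $(t_0,I_1)\in Q$ which
are $m^{-2}$-regular up to collision $m$ and have $|\xi|\le1-m^{-2}$ there.
They form at least half of all futures from $Q$. Varying that noise
variable, with $x_{m+1}$ fixed, gives disjoint {\it stable curves}
$\gamma'$. They project onto graphs $I_1=\gamma'(t_0)$ which span the
length of $7Q$ and vary in height by $O(m^{-7})$. On each, $h(x_{m+1})$ has
a constant value $h_{\gamma'}$.

Omit the common factor $1/L$ for the moment. Up to a factor two, the
measures carried by the two families are $\pi(d\gamma)\,dt$ and
$\pi_Q(d\gamma')\,dt$, and $\pi_Q$ has total mass at least $c$. Let $h_Q$
be the $\pi_Q$-mean of $h_{\gamma'}$. At fixed $t_0=t$, the path measure is
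the product of the past and future measures, weighted by
$\varrho_t(I_0-I_1)$, where $\varrho_t$ is the probability density of
$k_0(t)$. Keeping only those $\gamma$ which meet $5Q$, we obtain
\begin{multline}
\E\big[(h(x_{-m})-h(x_{m+1}))^2;\ x_0\in7Q\big]\\
\ge c\iint\pi(d\gamma)\,\pi_Q(d\gamma')\,(h_\gamma-h_{\gamma'})^2\\
\times\int\varrho_t\big(\gamma(t)-\gamma'(t)\big)\,dt,
\label{cross}
\end{multline}
where $t$ runs over the block of $\gamma$.

Here $|\gamma-\gamma'|<1/2$. In every cell, the function
$\tilde k-\gamma+\gamma'$ therefore changes sign between the maximum and
the minimum of $\sin t$. Its derivative is bounded, so it is smaller than
$\sigma$ in modulus on an interval of length $c\sigma$. On that interval
the density of the kick, given $\tilde k$, is at least $c/\sigma$. Each
cell thus contributes at least $c$ to the last integral in (\ref{cross}),
however small $\sigma$ is.

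We apply Jensen's inequality in $\gamma'$, replace $h(x_{-m})$ by $h(x_0)$,
and sum over $Q$. Since the $7Q$ have bounded overlap,
\begin{equation}
\sum_Q\E\big[(h(x_0)-h_Q)^2;\ \G_0,\ x_0\in5Q\big]\le\Lambda D(h).
\label{P1}
\end{equation}
A box $Q'$ adjacent to $Q$ lies in both $5Q$ and $5Q'$, and $\G_0$ holds
for at least half of its paths. Hence
\begin{equation}
\sum_{Q,Q'\ {\rm adjacent}}|Q|\,(h_Q-h_{Q'})^2\le\Lambda D(h).
\label{P2}
\end{equation}
Let $\bar h$ equal $h_Q$ on $Q$. By (\ref{P1}), for any union $J$ of rows,
\begin{equation}
\int_J\bar h^2\le C\int_Jh^2+\Lambda D(h).
\label{mass}
\end{equation}
In particular $\|\bar h\|\le\Lambda\|h\|$.

These inequalities limit how much weight a function can put on the initial
ensemble, which occupies $S=[0,L]\times[i_0,i_0+1]$. Put $r=s_0m$, where
the constant integer $s_0$ will be fixed later. Let $\Bad$ be the event
that none of $\G_0,\dots,\G_r$ holds. We replace the initial density by
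$h_0=1_S\Pr(\Bad^c|x_0)$, which discards a fraction $O(m\kappa)$ of the
ensemble.

Let $J$ be a band of rows of total height $\rho\ge r$, within a distance
$C\rho$ of $i_0$. Summing differences along vertical lines and using
(\ref{P2}) and (\ref{mass}), we bound the integral of $\bar h^2$ over any
row within $Cr$ of $i_0$ by $\Lambda[\rho D(h)+\rho^{-1}\int_Jh^2]$. On
$\G_j$ we may replace $h(x_0)$ by $\bar h(x_j)$, with squared error of
integral at most $\Lambda D(h)$. Summing over $j\le r$ gives
\begin{equation}
(h,h_0)^2\le\Lambda\Big[\rho D(h)+\frac1\rho\int_Jh^2\Big].
\label{trace}
\end{equation}

We apply this to an occupation density. Let $\T$ be the operator that
advances densities by one collision. Given a source $h\ge0$ and a killing
rate $\lambda(x)\in[c/n,\infty]$, let $g$ be the sum over $j\ge0$ of the
densities of $x_j$, with paths weighted by
$\prod_{i=0}^j[1+\lambda(x_i)]^{-1}$. Then $g=(h+\T g)/(1+\lambda)$, and
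consequently
\begin{equation}
\tfrac12D(g)+\int\lambda g^2=(g,h).
\label{energy}
\end{equation}
The integral omits the set where $\lambda=\infty$ and $g=0$. We always take
$\lambda=\infty$ for $t>2L$. This has negligible effect, since reaching
$t=2L$ takes more collisions than any power of $1/\e$. It ensures that $g$
and $\bar g$ vanish outside $-L\le t\le3L$.

The saturation law now follows. Take $\rho\approx I_*/8$, and let $J$ be
either of the bands $\rho\le I\le2\rho$ and $3\rho\le I\le4\rho$. Put
$\theta=\e^{4d}$, $h=h_0$ and $\lambda=1/n+1_J/(\theta n)$. Equations
(\ref{trace}) and (\ref{energy}) give
\[
\|g\|^2/n\le(g,h_0)\le\Lambda(\rho+\theta n/\rho).
\]
Let $p$ be the probability that at most $\theta n$ of the first $n$
collisions occur in $J$. Such paths keep a weight at least $e^{-2}$ and
stay below the ceiling. Therefore $np\le CI_{\max}^{1/2}\|g\|$, and for
$n\ge1/\e$
\begin{equation}
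p^2\le\Lambda I_{\max}(\rho/n+\theta/\rho)\le\Lambda\e^d\to0.
\end{equation}
Nearly every orbit thus spends a fraction at least $\theta$ of its
collisions in each band. Its mean of $|I|$ is at least $\theta\rho$. One of
the bands is at least $\rho/2$ from this mean, so the variance is at least
$\theta\rho^2/4$. Both $\overline V_n$ and $\omega_n$ then exceed
$c\e^{1/2+6d}$, which completes the proof of (ii).

For (i) we must also exclude long irregular episodes, such as those caused
by accelerator modes. This is the only place where the subharmonics of
small $q$ are needed. We claim that, with probability tending to one over
$f_0$,
\begin{equation}
\E\big[1;\ \Bad,\ -L\le t_0\le3L,\ |I_0|\le I_*\big]\le\e^{10}.
\label{bad}
\end{equation}

Fix $x_0$, average over the whole wall (\ref{wall}), and reveal its
coefficients as the orbit reads them. Let $l_j$ be the cell of collision
$j\le r$. The $3j$ integers $l_j-l_i+e$, with $i<j$ and $e\in\{-1,0,1\}$,
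are positive and at most $\e^{-C}$. The least common multiple of
$1,\dots,q$ is at least $2^q$ for $q\ge7$ \cite{nair}. Comparing it with
the product of these integers shows that some $q$ with
$2\le q\le Cr\ln(1/\e)$ divides none of them. For the smallest such $q$,
the coefficient $\xi_{q,\,l_j\bmod q}$ has not yet been read.

This coefficient enters $f'(t_j)$ with weight $\eta q^{-\ln q}$, which is
$\e^{o(1)}$ because here $m=O(\ln^2\e)$. Given the past, the probability
that $|f'(t_j)|<2\kappa$ is therefore at most $\kappa^{1/2}$. The same bound
holds for the probability that the noise variable has $|\xi|>1-\kappa$.
Paths with some $|I_j|<2\zeta$ have measure $O(r\zeta)$. On any other path
in $\Bad$, each of $\G_m,\G_{2m},\dots,\G_r$ fails at a different
collision, so one of the two kinds of failure occurs at least $s_0/2$
times. This has probability at most $2(r\kappa^{1/2})^{s_0/2}$, which is
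below $\e^{12}$ for a large constant $s_0$. Integration over $x_0$ and
Markov's inequality give (\ref{bad}). In particular, $h_0$ now omits at
most a fraction $\e^{10}$ of the ensemble.

We use (\ref{bad}) to remove the restriction to $\G_0$ in (\ref{P1}). If
$x_0$ lies in a box $Q$ with $5\le|I|\le3I_*/4$, then $x_1$ lies in a
rectangle $Q^+$ of height $C$ and length $CK$. Each $Q^+$ meets at most
$\Lambda$ boxes, and each box meets at most $\Lambda$ of the $Q^+$. By
(\ref{P2}), the oscillations $o_Q$ of $\bar h$ on $Q^+$ satisfy
$\sum|Q|o_Q^2\le\Lambda D(h)$. The event $\G_0\cap\G_1$ holds for at least
half of the paths from $Q$. On this event, (\ref{P1}) bounds the integral
of $[\bar h(x_1)-\bar h(x_0)]^2$ by $\Lambda D(h)$. Between any two paths
from $Q$ the difference in brackets changes by at most $o_Q$. The same
bound therefore holds over all paths from these boxes.

Let $Z$ be the region $2r\le|I|\le I_*/2$. For $x_0\in Z$, on $\G_j$, we
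pass from $h(x_0)$ to $h(x_j)$, then to $\bar h(x_j)$, and then back along
the path to $\bar h(x_0)$. On $\Bad$ we use (\ref{bad}). For any $h$
supported in $0\le t\le2L$ with $|h|\le\e^{-5}$, this gives
\begin{equation}
\int_Z(h-\bar h)^2\le\Lambda D(h)+C.
\label{P3}
\end{equation}

We can now derive the diffusion equation. Let $n$ be as in (i), put
$R=\sqrt{vn}$, and pass to a subsequence along which $y=i_0/R$ converges.
Let $\lambda$ take only the values $\lambda_0/n$ and $\infty$, with
$\lambda_0>0$ fixed. Call a source {\it admissible} if $0\le h\le C$,
$\int h\le C$ and $(g,h)\le\Lambda R$. Then
\begin{equation}
D(g)\le\Lambda R,\quad\|g\|^2\le\Lambda R^3,\quad
\sup g+\!\int\! g\le Cn.
\label{gb}
\end{equation}
The source $h_0$ is admissible, by (\ref{trace}) with $\rho\approx R$. If
$g$ comes from an admissible source and $0\le W\le C$, the new source
$Wg/n$ is also admissible. Indeed its squared norm is at most $\Lambda/R$,
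and (\ref{energy}) always gives $(g,h)\le Cn\|h\|^2$.

The density of killed orbits is $\nu=h+\T g-g\ge0$, and $\int\nu=\int h$.
It follows that
\begin{equation}
\int|g-\T^mg|\le Cm.
\label{shift}
\end{equation}
Let $u$ be even, with three bounded derivatives and support in
$[-\Lambda,\Lambda]$. We evaluate it and its derivatives at $I/R$. Then
\begin{equation}
(\nu-h,u)=\E\big[g(x_0)\{u(I_1/R)-u(I_0/R)\}\big].
\label{test}
\end{equation}
We expand the right side in the kick, and claim that the first-order term
obeys
\begin{equation}
R^{-1}\big|\E[g(x_0)\,k_0(t_0)\,u'(I_0/R)]\big|\le\Lambda\kappa^{1/2}.
\label{drift}
\end{equation}

Replacing $k_0$ by $f_0$ changes the expectation by $O(\sigma n)$. Next
replace $u'(I/R)$ by a smoothly cut off function $\chi(I)$, which vanishes
for $|I|\le3r$ and agrees with it for $|I|\ge4r$. Since $u'(0)=0$, this
costs $\Lambda\|g\|/R\le\Lambda R^{1/2}$. By (\ref{shift}), replacing
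$g(x_0)$ by $g(x_{-m})$ costs $Cm$. All three errors are at most
$\Lambda\kappa^{1/2}R$. Now write $g(x_{-m})=\bar g(x_0)+\tilde g$.

The part with $\bar g$ is integrated by parts in $t$. Because $f_0$ has a
bounded primitive, it is at most $C\sum|Q|\,|g_Q-g_{Q'}|/w$. The sum is
over adjacent boxes, of total measure at most $\Lambda R$. Since
$w\ge\kappa^{-9}$, Eq.\ (\ref{P2}) and the Cauchy-Schwarz inequality bound
it by $\Lambda\kappa^9R$.

For the other part, (\ref{P3}) and (\ref{gb}) give
$\E[\tilde g^2;x_0\in Z]\le\Lambda R$. On an unstable curve lying within
one box, $\tilde g$ is constant and the mean of $f_0\chi$ is $O(\kappa)$.
These curves contribute at most $\Lambda\kappa R$. The remaining paths are
outside $\G_0$ or lie on curves that cross the edge of a box. They make up
a fraction at most $\Lambda\kappa$ in each box, and by the Cauchy-Schwarz
inequality they contribute at most $\Lambda\kappa^{1/2}R$. This proves
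(\ref{drift}).

In the second-order term we again use (\ref{shift}) to replace $g(x_0)$ by
$g(x_{-m})$. The mean of $(f_0^2-v)u''$ on each unstable curve is $o(1)$.
The paths on no such curve contribute at most
$\|g\|(\Lambda\kappa R)^{1/2}=o(n)$. Thus $k_0^2$ may be replaced by $v$.
The third-order term is $O(1/R)$, and we conclude that
\begin{equation}
(\nu-h,u)=\frac1{2n}(g,u'')+o(1).
\label{diff}
\end{equation}

Take $\lambda=\lambda_0/n$ throughout $t\le2L$. Then (\ref{diff}) reads
$(g/n,\lambda_0u-u''/2)=(h,u)+o(1)$. Since $\int g/n$ and $\int h$ are
bounded, a slowly varying cut-off removes the restriction on the support
of $u$. For smooth, even $W\ge0$, bounded together with its derivatives,
we get
\begin{equation}
(g/n,W)=\big(h,(\lambda_0-\tfrac12\partial^2)^{-1}W\big)+o(1).
\label{res}
\end{equation}
The operator on the right is the resolvent of Brownian motion.

Consider the bounded variables
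$n^{-1}\sum_j(1+\lambda_0/n)^{-j}W(I_j/R)$ for various $\lambda_0$ and $W$.
After ordering the times, each mixed moment is a finite sum of iterated
occupation densities with sources of the form $Wg/n$, up to $O(1/n)$ from
equal times. Repeated use of (\ref{res}) shows that it tends to the
Brownian moment. Hence the random measure
$n^{-1}\sum_j\delta_{(j/n,\,|I_j|/R)}$ converges in law to the space-time
occupation measure of $|y+B_s|$.

It remains to show that rare fast orbits do not affect the averages. Put
$Y=\max_{j\le n}|I_j|/R$ and let $2y+2\le A\le\Lambda$. Use the source
$h_0$, with $\lambda=\infty$ for $|I|\ge AR$ and $\lambda_0=1$. Choose
$0\le u\le1$, equal to $1$ on $[-A/2,A/2]$, supported in $(-A,A)$, and with
$|u''|\le C/A^2$. Then $(h_0-\nu,u)$ is at least the probability of being
killed in $|I|\ge AR$. Equations (\ref{test}) and (\ref{drift}) give
\begin{equation}
\Pr(Y\ge A)\le C/A^2+\Lambda\kappa^{1/2}.
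\label{tail}
\end{equation}

For larger $A$ we use an exponential weight, in the manner of Davies
\cite{davies}. Take $\lambda=1/n$ and $\ell=m^{p_0}R$, with $p_0$ a large
constant. Let $\psi(I)$ rise from $0$ for $|I|\le\ell$ to $3\ln(1/\e)$ for
$|I|\ge5\ell\ln(1/\e)$, with $|\psi'|\le1/\ell$ and $|\psi''|\le C/\ell^2$.
Put $H=e^\psi g$. Multiplying the equation for $g$ by $e^{2\psi}g$ gives
\begin{multline*}
\tfrac12D(H)+\|H\|^2/n=(g,h_0)\\
+\E\big[H(x_0)H(x_1)\big(e^{\psi(I_1)-\psi(I_0)}-1\big)\big].
\end{multline*}
The last term equals $-\int H^2\psi'f_0$, with an error at most
$C\|H\|D(H)^{1/2}/\ell+C\|H\|^2/\ell^2$. We replace $H^2$ by $\bar H^2$
using (\ref{P3}), and integrate by parts in $t$ using (\ref{P2}). This
yields
\[
\Big|\int H^2\psi'f_0\Big|\le\Lambda\|H\|\,[D(H)+1]^{1/2}/\ell,
\]
where $\Lambda$ does not depend on $p_0$. For large $p_0$ these terms are
absorbed by the left side, leaving $\|H\|^2\le\Lambda Rn$.

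An orbit which passes $|I|=5\ell\ln(1/\e)$ visits the band of height $2$
beyond that level, where $g=\e^3H$. The probability that this happens
within $n$ collisions is thus at most $C\e^3\|H\|+\e^{10}\le\e^2$. Since
always $Y\le C\e^{-1/2}$, this bound and (\ref{tail}) show that orbits with
$Y\ge A$ contribute at most $C/A+o(1)$ to the mean of $Y$. Both
$\overline V_n$ and $\omega_n$ are at most $2\e RY$. The convergence of
the occupation measure therefore gives their convergence in law and the
convergence of their averages. This proves (i).

In summary, we have proved the exponents $\alpha=\beta=1/2$ and $z=-1$,
and found the scaling functions (\ref{growth}), for a deterministic FUM
whose wall motion is smooth and arbitrarily close to sinusoidal. Growth and
saturation are both derived from the map itself. The saturation law also
holds for the sinusoidal wall with noise below every power of $\e$. The
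theorem does not cover the exactly sinusoidal wall without noise, or the
non-invertible modulus rule at the lowest speeds. It fixes the height of
the plateau and the crossover number only up to factors $\e^{o(1)}$, so
the shape of the crossover remains open.

\begin{thebibliography}{99}

\bibitem{fermi} E. Fermi, Phys. Rev. {\bf 75}, 1169 (1949).

\bibitem{ulam} S. M. Ulam, in {\it Proceedings of the Fourth Berkeley
Symposium on Mathematical Statistics and Probability} (University of
California Press, Berkeley, 1961), Vol. 3, p. 315.

\bibitem{LL} M. A. Lieberman and A. J. Lichtenberg, Phys. Rev. A {\bf 5},
1852 (1972).

\bibitem{LMS} E. D. Leonel, P. V. E. McClintock and J. K. L. da Silva,
Phys. Rev. Lett. {\bf 93}, 014101 (2004).

\bibitem{LOS} E. D. Leonel, J. A. de Oliveira and F. Saif, J. Phys. A
{\bf 44}, 302001 (2011).

\bibitem{palmero} M. S. Palmero, G. I. D\'{\i}az, P. V. E. McClintock and
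E. D. Leonel, arXiv:1907.11702.

\bibitem{leonel26} E. D. Leonel, M. A. M. de Almeida, J. P. Tarigo,
A. C. Marti and D. F. M. Oliveira, arXiv:2602.17802; E. D. Leonel and
D. F. M. Oliveira, arXiv:2602.17839.

\bibitem{LLM} A. J. Lichtenberg, M. A. Lieberman and N. W. Murray,
{\it The Effect of Quasi-Accelerator Modes on Diffusion}, Report
UCB/ERL M86/100 (University of California, Berkeley, 1986).

\bibitem{DD} J. De Simoi and D. Dolgopyat, Chaos {\bf 22}, 026124 (2012);
arXiv:1112.2400.

\bibitem{BDZ} A. Blumenthal, J. De Simoi and K. Zhang, Commun. Math.
Phys. {\bf 374}, 187 (2020); arXiv:1806.06398.

\bibitem{BXY} A. Blumenthal, J. Xue and L.-S. Young, Ann. Math.
{\bf 185}, 285 (2017).

\bibitem{openai} OpenAI, {\it Positive Metric Entropy for the Standard Map
at Large Parameters}, preprint (2026), github.com/openai/math.

\bibitem{slij} S. Slijep\v{c}evi\'c, arXiv:2611.09361.

\bibitem{dolg} D. Dolgopyat, Trans. Amer. Math. Soc. {\bf 356}, 1637
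(2004).

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys.
{\bf 104}, 1 (1986).

\bibitem{KT} G. Kozma and B. T\'oth, Ann. Probab. {\bf 45}, 4307 (2017).

\bibitem{takacs} The second moment of $\int_0^1|B_s|\,ds$ is $3/8$; see
L. Tak\'acs, Ann. Appl. Probab. {\bf 3}, 186 (1993).

\bibitem{nair} M. Nair, Amer. Math. Monthly {\bf 89}, 126 (1982).

\bibitem{davies} E. B. Davies, Amer. J. Math. {\bf 109}, 319 (1987).

\end{thebibliography}
\end{document}
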